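\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\sol}{\mathcal{S}}

\title{Incentive Compatibility without Rational Expectations:\\ A Proof by One Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Why does Weak Solution Consistency (WSC) characterize the necessity of Bayesian Incentive Compatibility (BIC) for full implementation of functions? We prove this theorem of Rubbini (2023) by observing that, in an implementing mechanism, the two conditions assert the emptiness of the same set of types. One identity gives both directions at once, with no added assumption. It also gives Rubbini's characterizations for social choice sets and for non-standard choice. The original proof is already short, and ours is a more economical use of the substitution on which it rests.
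\end{abstract}

\section{Introduction}

When must a planner respect incentive constraints if agents may be wrong about each other's behavior? \citet[Theorem 1]{rubbini} answers this question for full implementation of a social choice function (SCF). An implementable SCF is BIC exactly when the solution concept is WSC for the mechanisms that implement it.

This paper gives a shorter proof. To each SCF we attach the set of types who gain by misreporting. BIC says that this set is empty. WSC says that these sets have empty intersection as we range over the outcomes of a mechanism's solutions. Under full implementation of a function there is only one outcome, so the intersection has only one term.

The size of the improvement should be stated plainly. Rubbini's proof, the only one we know of, treats the two directions separately, each by substituting between an SCF and the outcome of a solution in a pair of integral inequalities. The argument is then repeated for Theorems 3, 4 and 7 of that paper. We make the substitution once, and read both directions of all four theorems from the resulting identity. We do not introduce a new technique. Checking that a particular solution concept is WSC is a separate task, which is not part of the theorem and which we do not revisit.

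The model, the consistency conditions and the three theorems below are due to \citet{rubbini}. The idea of reading incentive constraints from the composition of an outcome function with a strategy profile is that of the revelation principle \citep{dhm,myerson}. Necessity of BIC had been established for level-$k$ implementation by \citet{dss} and for interim rationalizable implementation by \citet{kss}. The observation that different agents' constraints can be met by different SCFs appears in \citet{kneeland}. None of these results is used in our proofs.

\section{Model}\label{model}

We use Rubbini's model. Each agent $i\in I$ has a type $t_i\in T_i$, a belief $p_i(\cdot|t_i)\in\Delta(T_{-i})$ and a utility function $u_i:A\times T\to\mathbb{R}$, where $A$ is the set of alternatives and $T=\times_i T_i$. Utility extends to lotteries by taking expectations. Spaces of alternatives, types and actions are separable and metrizable, utilities are bounded and continuous, and all maps are Borel measurable. These assumptions serve only to make the integrals below well defined.

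An SCF is a map $f:T\to\Delta(A)$, and a social choice set (SCS) is a nonempty set of SCFs. A mechanism $\gamma=(\mu,S)$ consists of an action space $S=\times_i S_i$ and an outcome function $\mu:S\to\Delta(A)$. A strategy profile is a map $\sigma:T\to\Delta(S)$. Its \emph{outcome} is the SCF $\mu\circ\sigma$ that assigns to $t$ the compound lottery $\mu(\sigma(t))$.

A solution concept $\sol$ specifies, for each $\gamma$, a set $E(\gamma)$ of expectation profiles and a set $R(e)$ of strategy profiles played in response to each $e\in E(\gamma)$. An expectation profile gives each type of each agent a conjecture about the others' strategies. The set of solutions is $\sol(\gamma)=\bigcup_{e\in E(\gamma)}R(e)$. We place no restriction on $E$ or $R$.

The mechanism $\gamma$ (fully) \emph{implements} the SCS $F$ if $R(e)\neq\emptyset$ for all $e\in E(\gamma)$ and
\[
\{\mu\circ\sigma:\sigma\in\sol(\gamma)\}=F .
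\]
It implements the SCF $f$ if it implements $\{f\}$. We write $\Gamma^f$ for the class of mechanisms implementing $f$, and call $f$ \emph{implementable} if $\Gamma^f\neq\emptyset$.

An SCF $f$ is \emph{BIC for $(i,t_i)$} if
\begin{equation}\label{bic}
\int u_i(f(t),t)\,dp_i(t_{-i}|t_i)\ \ge\ \int u_i(f(t_i',t_{-i}),t)\,dp_i(t_{-i}|t_i)
\quad\text{for all }t_i'\in T_i .
\end{equation}
Let $V(f)$ be the set of pairs $(i,t_i)$ that violate \eqref{bic}. Then $f$ is \emph{BIC} if $V(f)=\emptyset$, and an SCS is BIC if all its members are.

\begin{definition}[Weak Solution Consistency]
$\sol$ is WSC for $\gamma$ if for every pair $(i,t_i)$ some $\sigma\in\sol(\gamma)$ satisfies
\begin{equation}\label{wsc}
\int u_i(\mu(\sigma(t)),t)\,dp_i(t_{-i}|t_i)\ \ge\ \int u_i(\mu(\sigma(t_i',t_{-i})),t)\,dp_i(t_{-i}|t_i)
\end{equation}
for all $t_i'\in T_i$. It is WSC for a class of mechanisms if it is WSC for each of them.
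\end{definition}

\section{A Bilateral Trading Example}\label{example}

A small example shows how the sets $V$ behave. A buyer values a good at $2$ (type $L$) or $3$ (type $H$), with equal probability. The seller has a single type and no cost. Trade always takes place, at a price $x\in\{0,1,2\}$. The seller's payoff is $x$, and the buyer's is her value minus $x$. A deterministic SCF is a pair of prices $(x_L,x_H)$, and a buyer type belongs to $V$ exactly when she pays more than the other type.

In mechanism $\gamma_0$, each trader names $1$ or $2$. The price is $0$ if the numbers match, and is the seller's number otherwise. The buyer strictly prefers to match the number she expects, and the seller strictly prefers to avoid the number she expects. Since expectations may differ across types, every pure profile $(b_L,b_H;s)$ is the unique best response to some expectation profile. Each row below is therefore the solution set of a concept in which agents best respond.

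\begin{center}
\begin{tabular}{c|c|c|c|c}
 & Solutions & Outcomes & Sets $V$ & WSC for $\gamma_0$\\ \hline
1 & $(1,2;1)$ & $(0,1)$ & $\{H\}$ & no\\
2 & $(1,2;1),\ (2,1;1)$ & $(0,1),\ (1,0)$ & $\{H\},\ \{L\}$ & yes\\
3 & $(1,2;1),\ (2,1;2)$ & $(0,1),\ (0,2)$ & $\{H\},\ \{H\}$ & no
\end{tabular}
\end{center}

In row 1 a function is implemented, and BIC and WSC fail at the same type. In row 2 the two sets are nonempty but disjoint, so WSC holds although neither outcome is BIC. In row 3 WSC fails for a mechanism that implements no function.

\section{Results}

\subsection{Full Implementation of Functions}

The following statement contains both halves of Rubbini's Theorem 1.

\begin{theorem}\label{functions}
Let $f$ be implementable in $\sol$. Then $f$ is BIC if and only if $\sol$ is WSC for $\Gamma^f$.
\end{theorem}

\begin{proof}
Take any $\gamma$ in the nonempty class $\Gamma^f$. Inequality \eqref{wsc} is inequality \eqref{bic} for the SCF $\mu\circ\sigma$, so $\sol$ is WSC for $\gamma$ exactly when the left side of
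\begin{equation}\label{identity}
\bigcap_{\sigma\in\sol(\gamma)}V(\mu\circ\sigma)=V(f)
\end{equation}
is empty. The equality holds because the set of outcomes of $\gamma$ is $\{f\}$, and the right side is empty exactly when $f$ is BIC.
\end{proof}

Identity \eqref{identity} also locates the failures. In every mechanism implementing $f$, the types at which WSC fails are precisely those that would misreport under $f$.

Letting $f$ vary gives the characterization of solution concepts. Its proof, and the remaining ones, are in Appendix~\ref{proofs}.

\begin{corollary}\label{class}
Every SCF implementable in $\sol$ is BIC if and only if $\sol$ is WSC for $\bigcup_f\Gamma^f$. The equivalence can fail if $\bigcup_f\Gamma^f$ is replaced by the class of all mechanisms that have a solution.
\end{corollary}

The coincidence of classes in the left panel of Rubbini's Figure 1 should thus be read with WSC imposed only on mechanisms that implement a function.

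\subsection{Full Implementation of Sets}

With several outcomes, the intersection of the sets $V$ and their union can differ. The union corresponds to Rubbini's stronger condition.

\begin{definition}[Total Weak Solution Consistency]
$\sol$ is TWSC for $\gamma$ if every $\sigma\in\sol(\gamma)$ satisfies \eqref{wsc} for all $i$, $t_i$ and $t_i'$.\footnote{Here and in Appendix~\ref{extensions}, Rubbini writes the deviation as $(\sigma_i(t_i'),\sigma_{-i}(t_{-i}))$. As in the original proofs, we identify it with $\sigma(t_i',t_{-i})$.}
\end{definition}

\begin{theorem}\label{sets}
Let $\gamma$ implement $F$ in $\sol$.
\begin{enumerate}
\item $\sol$ is WSC for $\gamma$ if and only if, for each $(i,t_i)$, some $f\in F$ is BIC for $(i,t_i)$.
\item $\sol$ is TWSC for $\gamma$ if and only if $F$ is BIC.
\end{enumerate}
\end{theorem}

Since $\gamma$ is an arbitrary implementing mechanism, the two parts give Rubbini's Theorems 3 and 4, respectively.

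\begin{appendices}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Corollary~\ref{class}]
For the first claim, apply Theorem~\ref{functions} to each implementable $f$.

For the second, take the environment of Section~\ref{example}. Let $\sol(\gamma_0)$ be given by row 3, and let $\sol$ be Bayesian Nash equilibrium for every other mechanism. An equilibrium satisfies \eqref{wsc}, because playing another type's action is an available deviation. Since $\gamma_0$ implements no function, every implementable SCF is an equilibrium outcome and hence BIC. Yet $\gamma_0$ has solutions and $\sol$ is not WSC for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
The set of outcomes of $\gamma$ is $F$, so
\[
\{V(\mu\circ\sigma):\sigma\in\sol(\gamma)\}=\{V(f):f\in F\}.
\]
Both conditions in part 1 say that this family has empty intersection. Both conditions in part 2 say that it has empty union.
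\end{proof}

\section{Extensions of the Model}\label{extensions}

\subsection*{Non-standard Choice Correspondences}

The proofs of Theorems~\ref{functions} and~\ref{sets} use no property of $V$ except that it is a function of the SCF. Expected utility can therefore be dropped.

Give each pair $(i,t_i)$ an arbitrary choice correspondence $C_{i,t_i}$ on menus of acts $T_{-i}\to\Delta(A)$. Following \citet{saran} and \citet{rubbini}, call $f$ \emph{incentive compatible} (IC) for $(i,t_i)$ if
\[
f(t_i,\cdot)\in C_{i,t_i}\big(\{f(t_i',\cdot):t_i'\in T_i\}\big).
\]
The concept $\sol$ satisfies \emph{Weak Choice Consistency} (WCC) for $\gamma$ if for every $(i,t_i)$ some $\sigma\in\sol(\gamma)$ satisfies
\[
\mu(\sigma(t_i,\cdot))\in C_{i,t_i}\big(\{\mu(\sigma(t_i',\cdot)):t_i'\in T_i\}\big).
\]
The next result gives Rubbini's Theorem 7.

\begin{theorem}
Let $\gamma$ implement $F$ in $\sol$. Then $\sol$ is WCC for $\gamma$ if and only if, for each $(i,t_i)$, some $f\in F$ is IC for $(i,t_i)$.
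\end{theorem}

\begin{proof}
Redefine $V(f)$ as the set of pairs for which $f$ is not IC. Both conditions say that $\bigcap_{\sigma\in\sol(\gamma)}V(\mu\circ\sigma)=\bigcap_{f\in F}V(f)$ is empty.
\end{proof}

\end{appendices}
\end{document}
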